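\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Asymmetric solutions of Morse index one]
{Asymmetric solutions of Morse index one for elliptic equations and cooperative systems in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension three a Morse index one solution of $-\Delta u=f(|x|,u)$ need not have any symmetry. In a ball, an annulus, the exterior of a ball and in $\R^3$ we construct a smooth $f$ and a positive solution, of finite energy and Morse index one, which is invariant under no orthogonal transformation other than the identity.

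The same holds for fully coupled cooperative systems and for local minimizers under one integral constraint. Hence convexity cannot be removed from the known theorems on foliated Schwarz symmetry, even at the lowest index that allows a nonradial solution.
\end{abstract}
\maketitle

\section{\textbf{Introduction and statement of the results}}\label{se:1}

This paper is concerned with classical solutions of
\begin{equation}\label{eq}
-\Delta u=f(|x|,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\de\Omega,
\end{equation}
and of the corresponding system
\begin{equation}\label{sys}
-\Delta U=F(|x|,U)\ \text{ in }\Omega,\qquad U=0\ \text{ on }\de\Omega,
\end{equation}
where $U=(u_1,\dots,u_m)$ and $F=(f_1,\dots,f_m)$. Here $\Omega\subseteq\R^N$ is a \emph{radial domain}: a ball, an annulus or the exterior of a ball, centered at the origin, or the whole space.

Stable solutions with $|\na u|\in L^2(\Omega)$ are radial, whatever the nonlinearity is (\cite{GPW}, \cite{DGP2}). Pacella \cite{PA} found that a solution of Morse index one keeps an axis of symmetry if $f$ is strictly convex in $u$. Foliated Schwarz symmetry was then obtained for every index up to $N$ when $f$ or $f_u$ is convex (\cite{PAW}, \cite{GPW}). For cooperative systems the corresponding results are due to Damascelli and Pacella \cite{DAPA} and to Damascelli, Gladiali and Pacella, in bounded \cite{DGP1} and unbounded \cite{DGP2} domains.

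All these theorems use convexity, and the basic question they leave is whether a low Morse index alone forces symmetry. For index one there is evidence that it does. A minimizer under one integral constraint has index at most one, and by the results of Lopes \cite{Lo} and Mari\c s \cite{Ma} global minimizers are axially symmetric without any convexity. Brock \cite{Br} proved symmetry of local minimizers for periodic problems in cylinders. We show that for $N=3$ the answer is nevertheless negative.

We first recall the definitions.

\begin{definition}
A scalar or vector valued function on a radial domain is foliated Schwarz symmetric if, for some unit vector $e$, it depends only on $|x|$ and on the angle between $x$ and $e$, and its components are nonincreasing in this angle. A function $u$ on a radial domain or on a sphere is asymmetric if $u\circ R\neq u$ for every $R\in O(N)\setminus\{I\}$.
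\end{definition}

\begin{definition}
The Morse index $\mu(U)$ of a solution of \eqref{sys} is the maximal dimension of a subspace of $C^1_c(\Omega,\R^m)$ on which
\[
Q_U(\psi)=\int_\Omega\Big[|\na\psi|^2-\sum_{i,j=1}^m\frac{\de f_i}{\de u_j}(|x|,U)\psi_i\psi_j\Big]dx
\]
is negative definite. For \eqref{eq} we take $m=1$.
\end{definition}

\noindent The main result is the following.

\begin{theorem}\label{main}
Let $\Omega$ be any radial domain in $\R^3$. There exist $f\in C_c^\infty((0,\infty)\times\R)$ and a positive solution $u\in C^\infty(\overline\Omega)$ of \eqref{eq} such that
\begin{itemize}
\item[i)] $|\na u|\in L^2(\Omega)$, and $u(x)\to0$ as $|x|\to\infty$ if $\Omega$ is unbounded;
\item[ii)] $\mu(u)=1$;
\item[iii)] $u$ is asymmetric.
\end{itemize}
\end{theorem}

\noindent The solution is found by local minimization, so the theorems of Lopes and Mari\c s do not extend to local minimizers. Let $D^{1,2}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\na u\|_{L^2}$.

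\begin{theorem}\label{locmin}
There are smooth functions $P$ and $G$, vanishing when the first variable lies outside a compact subset of $(0,\infty)$, such that the solution of Theorem \ref{main} is a local minimizer in $D^{1,2}_0(\Omega)$ of
\[
\int_\Omega\Big[\frac12|\na u|^2+P(|x|,u)\Big]dx\qquad\text{under the constraint}\qquad\int_\Omega G(|x|,u)\,dx=\text{const}.
\]
\end{theorem}

\noindent For systems we deduce the next statement.

\begin{theorem}\label{systems}
Let $\Omega$ be any radial domain in $\R^3$ and $m\geq2$. There is a smooth $F$ of gradient type, with $\de f_i/\de u_j$ equal to a positive constant for $i\neq j$, for which \eqref{sys} has a positive asymmetric solution with $|\na U|\in L^2(\Omega)$ and $\mu(U)=1$.
\end{theorem}

\begin{remark}\rm
In $\R^3$ and in the exterior of a ball this solution satisfies all the hypotheses of the two symmetry theorems of \cite{DGP2} except the convexity assumptions ii). Without these assumptions, the only bound on the Morse index which gives any symmetry for $N=3$ is $\mu(U)=0$. The dependence on $|x|$ is essential in our construction, which says nothing about autonomous problems.
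\end{remark}

\noindent The dimension in Theorem \ref{main} cannot be raised. To show this we include a much more elementary fact, proved with test functions of the kind used by Lawson and Simons \cite{LS} and Xin \cite{Xin}.

\begin{proposition}\label{high}
Let $\Omega$ be a ball or an annulus in $\R^N$, $N\geq4$, and let $f$ be of class $C^1$. Every solution $u\in C^2(\overline\Omega)$ of \eqref{eq} with $\mu(u)=1$ is foliated Schwarz symmetric.
\end{proposition}

The solution of Theorem \ref{main} is built from four \emph{rings}, that is, transition layers along circles of $S^2$. Each ring has one unstable direction. If three nearly concentric rings are tied together along arcs where their level circles are tangent, only one unstable direction survives. A cooperative coupling, however, can only pull two rings together, and it acts as a tie only while it is under tension. The tension is supplied by a fourth, much lighter ring with nearly antipodal center, which the other three hold in place. This is modelled on prestress stability in rigidity theory \cite{CW}.

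To obtain a single equation we put the rings on neighboring spheres $|x|=\text{const}$. We prove that in this way one equation reproduces any cooperative gradient system in which only consecutive components interact. The local minimizer is carried through the approximation as in Kohn and Sternberg \cite{KS}. Since all six pairs of rings must interact, some interactions have to be relayed through regions where an intermediate component would otherwise be constant.

The paper is organized as follows. Section \ref{se:2} contains the estimates on rings. In Section \ref{se:3} we reduce Theorems \ref{main} and \ref{locmin} to a problem on $S^2$, which is solved in Section \ref{se:4}. Theorem \ref{systems} and Proposition \ref{high} are proved in Section \ref{se:5}.

\section{\textbf{Notations and preliminary results}}\label{se:2}

We write $S=S^2$ and $t^+=\max\{t,0\}$. A quadratic form and its bilinear form are denoted by the same letter, and the kernel is that of the bilinear form. In this section $C$ denotes absolute constants.

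Given $e\in S$, let $(\theta,\ph)$ be polar coordinates about $e$, with $\theta=\dist(\cdot,e)$, and put $s=\log\tan(\theta/2)$. The metric of $S$ is then $\sin^2\theta\,(ds^2+d\ph^2)$. For each $L\geq7$ we fix $\gamma_L\in C^\infty([0,L])$, affine near both endpoints, such that
\begin{equation}\label{gamma}
C^{-1}\leq\frac{\gamma_L(y)}{\exp(-y)\min\{1,y,L-y\}}\leq C\qquad\text{for }0<y<L.
\end{equation}

\begin{definition}
Let $0<r^-<r^+<\pi$ and $\Lambda>0$ satisfy $L:=\Lambda(s(r^+)-s(r^-))\geq7$. In $A=\{r^-<\theta<r^+\}$ put $y=\Lambda(s(r^+)-s)$, and let $g$ be the positive multiple of $\gamma_L(y)$ with $\int g^2ds=1$. Put $g=0$ outside $A$. The ring with center $e$, radii $r^\pm$ and parameter $\Lambda$ is the function
\[
v=p(\theta)\in C^{1,1}(S),\qquad p(\theta)=\int_\theta^\pi g\,d\theta'.
\]
\end{definition}

Thus $v$ equals $P:=p(0)$ for $\theta\leq r^-$, decreases strictly across $A$, and vanishes for $\theta\geq r^+$. Define $W$ on $[0,P]$, up to a constant, by $W'(v)=\Delta v$ in $A$. For every function $z$ of $\theta$ we have
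\begin{equation}\label{comm}
\sin^2\theta\;\de_\theta\Delta z=(z_\theta)_{ss}-z_\theta .
\end{equation}
Hence $W''(v)=(g_{ss}-g)/(g\sin^2\theta)$. Since $g$ is affine in $s$ near its two zeros, where $\Delta v$ tends to $-g_\theta$, we get
\begin{equation}\label{W}
W\in C^2([0,P]),\qquad W'(0)>0>W'(P).
\end{equation}
We always write $\psi\in H^1_0(A)$ as $\psi=gh$. Integration by parts and density give
\[
Q(\psi):=\int_A\big[|\na\psi|^2+W''(v)\psi^2\big]=\iint g^2\,(h_s^2+h_\ph^2-h^2)\,ds\,d\ph .
\]
Put
\[
\bar h(\ph)=\int g^2h\,ds,\qquad D(\psi)=\iint g^2\big(h_s^2+(h_\ph-\bar h')^2\big)\,ds\,d\ph .
\]
An interval $J$ of values of $\theta$ is called a \emph{window} if $\frac12\leq y\leq\frac{13}2$ and $\sin\theta\leq2\Lambda|J|$ on $J$. We then set $h_J(\ph)=|J|^{-1}\int_Jh\,d\theta$.

\begin{lemma}\label{thin}
If $\Lambda$ exceeds an absolute constant, then for every $\psi\in H^1_0(A)$ and every window $J$
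\[
Q(\psi)\geq\int_0^{2\pi}(\bar h'^2-\bar h^2)\,d\ph+\frac12D(\psi),\qquad\max_\ph|h_J-\bar h|^2\leq\frac C\Lambda D(\psi).
\]
Moreover the kernel of $Q$ is spanned by $g\cos\ph$ and $g\sin\ph$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, $\int_y^L\gamma_L^2\leq C\gamma_L(y)^2$ for $y\geq1$, and $\int_0^y\gamma_L^2\leq C\gamma_L(y)^2$ for $y\leq1$. Integrating by parts on each side of $y=1$ and using the Cauchy--Schwarz inequality, we get $\int\gamma_L^2(z-z(1))^2\leq C\int\gamma_L^2z'^2$ for smooth $z$. Therefore $k=h-\bar h$ satisfies
\begin{equation}\label{poinc}
\iint g^2k^2\,ds\,d\ph\leq C\Lambda^{-2}D(\psi).
\end{equation}
The splitting $\psi=g\bar h+gk$ is orthogonal for $Q$, with $Q(g\bar h)=\int(\bar h'^2-\bar h^2)$ and $Q(gk)=D(\psi)-\iint g^2k^2$. This gives the first inequality and the kernel.

On a window $|J|^{-1}d\theta\leq2\Lambda\,ds\leq Cg^2ds$. So $|h_J-\bar h|^2\leq Cn(\ph)$, where $n=\int g^2k^2ds$. Finally \eqref{poinc} and the Cauchy--Schwarz inequality give $\max n\leq\int(n+|n'|)\,d\ph\leq C\Lambda^{-1}D(\psi)$.
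\end{proof}

The next lemma explains why three rings can share one unstable direction. It is a special case of Minkowski's quadratic inequality, in the quantum graph form of Shenfeld and van Handel \cite{SvH}. We give a direct proof.

\begin{lemma}\label{circles}
Let $n_{12},n_{13},n_{23}\in S^1$ be pairwise nonparallel. Let $h_1,h_2,h_3\in H^1(S^1)$ satisfy $h_i=h_j$ at both points $\pm n_{ij}$, and $\sum_i\int h_i=0$. Then
\[
q(h):=\sum_{i=1}^3\int_{S^1}(h_i'^2-h_i^2)\geq0,
\]
with equality only if each $h_i$ is the restriction of a linear function on $\R^2$.
\end{lemma}

\begin{proof}
On an arc of length $\vartheta<\pi$, with boundary values $a$ and $b$, the integral of $h'^2-h^2$ is minimized only by the solution of $h''+h=0$. The minimum is
\begin{equation}\label{arc}
\frac{(a^2+b^2)\cos\vartheta-2ab}{\sin\vartheta}\ \geq\ -(a^2+b^2)\tan\frac\vartheta2 .
\end{equation}
The odd and even parts of $h$ under $n\mapsto-n$ both satisfy the hypotheses and are orthogonal for $q$. For the odd part the claim is Wirtinger's inequality.

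Consider now all even triples satisfying the matching conditions, and let $t_{ij}$ be the common value at $\pm n_{ij}$. The $i$-th circle is cut into two arcs of length $\vartheta_i\in(0,\pi)$ and two of length $\pi-\vartheta_i$. The form $q$ is positive definite on the triples with all $t_{ij}=0$. A $q$-orthogonal complement consists of the triples solving $h''+h=0$ on each arc, where by \eqref{arc}
\[
q=-8\Big(\frac{t_{12}t_{13}}{\sin\vartheta_1}+\frac{t_{12}t_{23}}{\sin\vartheta_2}+\frac{t_{13}t_{23}}{\sin\vartheta_3}\Big).
\]
This form has zero trace and negative determinant, hence signature $(+,+,-)$. So $q$ is not nonpositive on any plane of even triples. The constant triple $\mathbf 1$ has $q(\mathbf 1)<0$ and $q(\mathbf 1,h)=-\sum\int h_i$. Hence $q(h)>0$ for every even $h\neq0$ with $\sum\int h_i=0$.
\end{proof}

We shall often use the following standard fact.

\begin{lemma}\label{coerc}
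Let $q$ be a compact perturbation of a bounded coercive quadratic form on a Hilbert space, and let $l_1,\dots,l_k$ be bounded linear functionals. If $q$ is positive definite on $\bigcap\ker l_j$, then $q+K\sum l_j^2$ is coercive for large $K$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $\xi_n$ with $q(\xi_n)+n\sum l_j(\xi_n)^2\leq1/n$. A weak limit $\xi$ has $l_j(\xi)=0$ and $q(\xi)\leq0$, so $\xi=0$. But then $\liminf q(\xi_n)>0$.
\end{proof}

\section{\textbf{A sufficient condition for the existence of asymmetric solutions}}\label{se:3}

A function $H(a,b)$ is \emph{submodular} if $H(a,b)+H(a',b')\leq H(a,b')+H(a',b)$ whenever $a\leq a'$ and $b\leq b'$. For a smooth potential this is the cooperativity condition. Functions of one variable are submodular. So is every convex function of $\phi(a)-\phi^*(b)$, if $\phi$ and $\phi^*$ are nondecreasing.

\begin{definition}\label{chain}
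Let $\mathcal I\subset\R^n$ be a product of compact intervals. A chain functional on $H^1(S,\mathcal I)$ is a functional
\[
\E(a)=\int_S\Big[\sum_{k=1}^n\frac{\omega_k}2|\na a_k|^2+\sum_{k=1}^{n-1}H_k(a_k,a_{k+1})\Big]+\Big(\int_S\sum_{k=1}^nG_k(a_k)\Big)^2,
\]
where $\omega_k>0$, the $G_k$ are continuous, and the $H_k$ are continuous and submodular. It has an asymmetric well if there are a continuous map $\dd:L^2(S,\mathcal I)\to\R$ and $a^0\in H^1(S,\mathcal I)$ such that
\begin{equation}\label{well}
\dd(a^0)<1,\qquad\E(a^0)<\inf\{\E(a):\dd(a)=1\},
\end{equation}
and every $a$ with $\dd(a)\leq1$ is asymmetric.
\end{definition}

\begin{proposition}\label{suff}
If some chain functional has an asymmetric well, then Theorems \ref{main} and \ref{locmin} hold.
\end{proposition}

\noindent We first replace a general interaction by quadratic ones. Let $\Gamma$ be the nearest point projection of $\R$ onto $[0,1]$.

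\begin{lemma}\label{springs}
Let $H$ be continuous and submodular on $[0,1]^2$ and let $\eta>0$. There are $n\geq2$, $K>0$ and $V_0,\dots,V_n\in C([-1,1])$ such that, for all $y_0,y_n\in[-1,1]$,
\[
\Big|\min_{y_1,\dots,y_{n-1}\in[-1,1]}\Big(K\sum_{k=0}^{n-1}(y_{k+1}-y_k)^2+\sum_{k=0}^nV_k(y_k)\Big)-H(\Gamma y_0,\Gamma y_n)\Big|\leq\eta .
\]
\end{lemma}

\begin{proof}
Choose an integer $q$ such that $H$ oscillates by at most $\eta$ on squares of side $1/q$. Summing mixed second differences, for $i,j\in\{0,\dots,q\}$ we can write
\[
H(i/q,j/q)=A(i)+B(j)+\sum_{k,l=1}^qc_{kl}\,\mathbf 1_{\{i\geq k\text{ or }j\geq l\}},\qquad c_{kl}\geq0 .
\]
Let $Z_0=Z_{2q}=\{0,\dots,q\}$. For integers $0<t<2q$ let
\[
Z_t=(\mathbb Z+t/2)\cap[-q,q],\qquad C_t(z)=\sum_{k-l+q=t}c_{kl}\,\mathbf 1_{\{z\geq k-t/2\}} .
\]
Consider the paths $z_t\in Z_t$ from $z_0=i$ to $z_{2q}=j$ with steps $\pm\frac12$. The lowest one is $z_t=\max\{i-t/2,\ j-q+t/2\}$. For $t=k-l+q$ it satisfies $z_t\geq k-t/2$ exactly when $i\geq k$ or $j\geq l$. As the $C_t$ are nondecreasing, the minimum of $A(z_0)+B(z_{2q})+\sum C_t(z_t)$ over these paths is $H(i/q,j/q)$.

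Given $a,b\in[-1,1]$, we now allow all $z_t\in Z_t$ and add to the cost $K'$ times
\[
\big[(qa-z_0)^2-\dist(qa,Z_0)^2\big]+\sum_t\big[(z_{t+1}-z_t)^2-\tfrac14\big]+\big[(qb-z_{2q})^2-\dist(qb,Z_{2q})^2\big].
\]
The brackets are nonnegative and can all vanish together. One of them is at least $3/4$ unless all steps are $\pm\frac12$, $|z_0-q\Gamma a|\leq1$ and $|z_{2q}-q\Gamma b|\leq1$. So for large $K'$ the minimum differs from $H(\Gamma a,\Gamma b)$ by at most $\eta$.

Extend $A,B,C_t$ from the finite sets $Z_t$ to Lipschitz functions on $[-q,q]$, and add a large multiple of $\sum\dist(z_t,Z_t)$. The minimum is then unchanged if the $z_t$ range over $[-q,q]$. It remains to take $(a,z_0/q,\dots,z_{2q}/q,b)$ as the variables $y_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
Condition \eqref{well} is preserved by any change of $\E$ which lowers it uniformly little and raises its value at $a^0$ little. We use this repeatedly.

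\emph{Step 1: quadratic interactions.} After affine changes of variables, $\mathcal I=[0,1]^n$. Let the $a_k$ range over $[-1,1]$, and compose $H_k$, $G_k$ and $\dd$ with $\Gamma$. Since $|\na\Gamma a_k|\leq|\na a_k|$, the well persists. Now replace each $H_k$ by the expression of Lemma \ref{springs}, with $\eta$ small, treating the intermediate variables as new unknown functions on $S$. The map $\dd$ does not depend on them. Complete $a^0$ by a measurable, pointwise almost minimizing choice of the new unknowns, and approximate this choice in $L^2$ by smooth functions. Then give the new unknowns Dirichlet energies with sufficiently small coefficients.

Next let all variables range over $\R$, composing $V_k$, $G_k$ and $\dd$ with the projection onto $[-1,1]$. This projection increases neither gradients nor differences. Mollify the $V_k$ and $G_k$, and translate all variables by $3$. After renumbering, we have an asymmetric well on $H^1(S,\R^n)$ for
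\[
\E(a)=\int_S\Big[\sum\frac{\omega_k}2|\na a_k|^2+\sum K_k(a_{k+1}-a_k)^2+\sum V_k(a_k)\Big]+\Big(\int_S\sum G_k(a_k)\Big)^2,
\]
where $K_k>0$ and $V_k',G_k'$ are smooth and supported in $[1,5]$.

\emph{Step 2: a single unknown.} By scaling we may assume $S\subset\Omega$. For small $\varrho>0$ let $\Sigma_k=[1+(2k-2)\varrho,\,1+(2k-1)\varrho]$. Put $\nu(r)=\omega_k/\varrho$ on $\Sigma_k$, $\nu=2K_k\varrho$ between $\Sigma_k$ and $\Sigma_{k+1}$, and $\nu=\varrho$ elsewhere. Take smooth $\chi_k\geq0$ supported in $\Sigma_k$ with $\int\chi_kr^2dr=1$, and set $\mathcal V(r,t)=\sum\chi_k(r)V_k(t)$ and $\mathcal G(r,t)=\sum\chi_k(r)G_k(t)$. For $z\in D^{1,2}_0(\Omega)$ and $\sigma\in S$ define
\begin{gather*}
E(z)=\int_\Omega\Big[\frac{\nu(|x|)}2|\na z|^2+\mathcal V(|x|,z)\Big]dx+\Big(\int_\Omega\mathcal G(|x|,z)\,dx\Big)^2,\\
\bar z_k(\sigma)=\frac1\varrho\int_{\Sigma_k}z(r\sigma)\,dr .
\end{gather*}
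Let $z^0(r\sigma)=a^0_k(\sigma)$ for $r\in\Sigma_k$. Interpolate linearly in $r$ between consecutive intervals, and use a fixed cutoff in $r$ outside them. Then $\bar z^0=a^0$ and $E(z^0)\leq\E(a^0)+C\varrho$.

Conversely, let $E(z)\leq\E(a^0)+1$. Then $\int_{\Sigma_k}\int_Sz_r^2\leq C\varrho$, so $\|z(r\,\cdot)-\bar z_k\|_{L^2(S)}\leq C\varrho$ for all $r\in\Sigma_k$. Apply Jensen's inequality to the angular derivatives on each $\Sigma_k$ and to the radial derivative on each gap. This gives $E(z)\geq\E(\bar z)-C\varrho$. Hence, for small $\varrho$,
\begin{equation}\label{well2}
E(z^0)<\inf\{E(z):\dd(\bar z)=1\}.
\end{equation}
Fix such a $\varrho$. Replace $\nu$ by a larger smooth function, equal to $\varrho$ outside a compact shell in $\Omega\setminus\{0\}$, so that $E(z^0)$ changes little and \eqref{well2} still holds.

\emph{Step 3: the solution.} The functional $E$ is coercive and weakly lower semicontinuous, and $z\mapsto\bar z$ is compact into $L^2$. So $E$ has a minimizer $z$ on $\{\dd(\bar z)\leq1\}$. By \eqref{well2}, $\dd(\bar z)<1$, and $z$ is a local minimizer. It is asymmetric because $\bar z$ is. With $c=2\int\mathcal G(|x|,z)\,dx$ it solves
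\[
-\operatorname{div}(\nu\na z)+(\mathcal V_t+c\,\mathcal G_t)(|x|,z)=0,
\]
so it is smooth. Testing with $\min\{z,0\}$ and $(z-5)^+$ gives $0\leq z\leq5$, and $z>0$ by the strong maximum principle.

The substitution $u=\sqrt\nu\,z$ is an isomorphism of $D^{1,2}_0(\Omega)$. It turns $E$ into $\int[\frac12|\na u|^2+P]+(\int G)^2$, where
\[
P(r,u)=\frac{\Delta\sqrt\nu}{2\sqrt\nu}\,u^2+\mathcal V(r,u/\sqrt\nu),\qquad G(r,u)=\mathcal G(r,u/\sqrt\nu).
\]
This gives Theorem \ref{locmin}. The function $u$ solves \eqref{eq} with $f=-P_u-cG_u$, which we may cut off outside a neighborhood of the range of $u$. If $\Omega$ is unbounded, $u\in L^6$ is harmonic near infinity and therefore tends to zero. The second variation gives $Q_u(\psi)+2(\int G_u\psi)^2\geq0$, so $\mu(u)\leq1$.

Finally, choose an infinitesimal rotation $X$ with $Xu\not\equiv0$. The function $Xu\in D^{1,2}_0(\Omega)$ changes sign and solves the linearized equation, so $Q_u((Xu)^+)=0$. If $Q_u$ were nonnegative, $(Xu)^+$ would solve that equation too, against the strong maximum principle. Hence $\mu(u)=1$.
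\end{proof}

\section{\textbf{Proofs of Theorem \ref{main} and Theorem \ref{locmin}}}\label{se:4}

By Proposition \ref{suff} it suffices to construct a chain functional with an asymmetric well. We use small positive parameters $\alpha,\e,\omega,\beta,\kappa,\tau$, which are fixed in this order.

\subsection{The four rings}
Fix $o\in S$ and identify its tangent plane with $\R^2$. Put $\delta=12\alpha^2$, $\lambda=\sqrt\e$, and
\begin{gather*}
b_1=(-2,0),\qquad b_2=3(\cos\alpha,\sin\alpha),\qquad b_3=2(\cos\alpha,-\sin\alpha),\\
e_i=\exp_o(\e b_i)\quad(i=1,2,3),\qquad e_4=-o .
\end{gather*}
Write $\theta_i=\dist(\cdot,e_i)$ and $d_{ij}=\dist(e_i,e_j)$. The origin is interior to the triangle $b_1b_2b_3$. Hence $e_1,e_2,e_3$ are linearly independent and
\begin{equation}\label{posdep}
c_1e_1+c_2e_2+c_3e_3+c_4e_4=0\qquad\text{with all }c_i>0.
\end{equation}
Since $|b_2-b_3|^2=1+24\sin^2\alpha$ and $\exp_o$ does not increase distances,
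\begin{equation}\label{d23}
d_{23}\leq\e(1+\delta),\qquad d_{14}=d_{34}=\pi-2\e,\qquad d_{24}=\pi-3\e .
\end{equation}
Let $v_i=p_i(\theta_i)$ be the ring with center $e_i$ and the following data:
\[
\begin{array}{c|c|c|c}
i&r_i^-&r_i^+&\Lambda_i\\\hline
1,\,3&\e&\pi/2&1/\lambda\\
2&\e(2+4\delta)&\pi/2-3\lambda&1/\lambda\\
4&\pi-\e&\pi-\e(1-7\delta)&\text{such that }L=7
\end{array}
\]
Note that $\delta\Lambda_4\to1$ as $\alpha,\e\to0$. The objects of Section \ref{se:2} attached to $v_i$ carry the index $i$.

We prescribe nine ordered pairs $(i,j)$, called \emph{contacts}, each with an interval $J_{ij}$:
\[
\begin{array}{c|c}
(i,j)&J_{ij}\\\hline
(1,3),\ (3,1)&[\pi/2-2\lambda,\ \pi/2-\lambda]\\
(1,2),\ (2,1),\ (2,3),\ (3,2)&[\pi/2-5\lambda,\ \pi/2-4\lambda]\\
(1,4),\ (3,4)&[\e(1+\delta),\ \e(1+2\delta)]\\
(2,4)&[\e(2+5\delta),\ \e(2+6\delta)]
\end{array}
\]
For small $\alpha$ and $\e$, the interval $J_{ij}$ lies in $(r_i^-,r_i^+)$, and $J_{ij}+d_{ij}$ is a window of $v_j$. If $j\neq4$, then $J_{ij}$ is also a window of $v_i$.

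For $r\in J_{ij}$ let $x_{ij}(r)$ be the point where the circles $\theta_i=r$ and $\theta_j=r+d_{ij}$ touch. These points form an arc of a meridian for both centers. If the angle $\ph$ about $e_i$ is measured from this arc, the law of cosines reads
\begin{equation}\label{cos}
\cos\theta_j=\cos(\theta_i+d_{ij})+\sin\theta_i\sin d_{ij}\,(1-\cos\ph).
\end{equation}

\subsection{The linear problem}
Let $\X=\prod_{i=1}^4H^1_0(A_i)$, all functions being extended by zero. For $\psi=(g_ih_i)_i\in\X$ and each contact define
\[
T_{ij}\psi=\frac1{|J_{ij}|}\int_{J_{ij}}(h_i-h_j)(x_{ij}(r))\,dr,\qquad\ell(\psi)=\sum_{i=1}^3\int_0^{2\pi}\bar h_i\,d\ph .
\]
Fix $\chi\in C^\infty([0,P_1])$ with $\chi'<0$ on $[0,p_1(\frac12))$ and $\chi=0$ on $[p_1(\frac12),P_1]$. From now on $Q$ denotes the form on $\X$ given by
\begin{gather*}
Q(\psi)=\sum_{i=1}^3Q_i(\psi_i)+\omega Q_4(\psi_4)+\omega\beta^2\widetilde Q(\psi_1),\\
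\widetilde Q(g_1h)=\iint\chi'(v_1)^2g_1^2\,(h_s^2+h_\ph^2-h^2)\,ds\,d\ph .
\end{gather*}
Let $\Z\subset\X$ be the three-dimensional space of the vectors $(Xv_i)_i$, where $X$ is an infinitesimal rotation.

\begin{proposition}\label{linear}
One can fix $\alpha,\e,\omega$ so that, for all small $\beta$:
\begin{itemize}
\item[i)] on the common kernel of $\ell$ and the $T_{ij}$ we have $Q\geq0$, with equality only on $\Z$;
\item[ii)] there are $\psi^*\in\X$ and nine numbers $\sigma_{ij}>0$ such that
\[
Q(\psi^*,\xi)=-\sum\sigma_{ij}T_{ij}\xi\qquad\text{for all }\xi\in\X.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{thin}, the space $\mathcal K=\prod\ker Q_i$ consists of the variations obtained by moving the centers with arbitrary velocities $\dot e_i$. For such a variation $h_i(x)=\dot e_i\cdot n$, where $n$ is the unit tangent vector at $e_i$ pointing to $x$. Therefore
\begin{equation}\label{Tker}
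\ell=0\quad\text{and}\quad T_{ij}=\dot d_{ij}\qquad\text{on }\mathcal K.
\end{equation}
In particular all these functionals vanish on $\Z\subset\mathcal K$.

\emph{Step 1: the fourth ring.} Suppose that $h_4$ has zero mean on each of the three arcs $x_{i4}$. Their meridians $\ph_i$ cut the circle into arcs of lengths $2\alpha$, $\pi-\alpha$, $\pi-\alpha$. Lemma \ref{thin} gives $\bar h_4(\ph_i)^2\leq C\alpha^2D(\psi_4)$, with $C$ absolute. Together with \eqref{arc}, it yields
\[
Q_4(\psi_4)\geq\frac12D(\psi_4)-\frac4\alpha\sum_{i=1}^3\bar h_4(\ph_i)^2\geq\frac14D(\psi_4)
\]
if $\alpha$ is small, uniformly for small $\e$. We fix such an $\alpha$. If $D(\psi_4)=0$, then $h_4=\bar h_4$ vanishes at the $\ph_i$, and $Q_4(\psi_4)>0$ unless $\psi_4=0$, because the three arcs are shorter than $\pi$. So $Q_4$ is positive definite under the three conditions.

\emph{Step 2: the first three rings.} Identify the tangent planes at $e_1,e_2,e_3$ with $\R^2$ by parallel transport from $o$, and regard $\bar h_i$ as a function of $n\in S^1$. As $\e\to0$, the directions of the arc $x_{ij}$ seen from $e_i$ and from $e_j$ both tend to $n_{ij}=(b_i-b_j)/|b_i-b_j|$. We claim that, for small $\e$, $Q_1+Q_2+Q_3$ is positive definite on the triples $\psi'=(\psi_1,\psi_2,\psi_3)$ with $\ell=0$, $T_{ij}=0$ for $i,j\leq3$, and
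\begin{equation}\label{gauge}
\int_{S^1}\bar h_1\,n=0,\qquad\int_{S^1}\bar h_2\;n\cdot n_{12}^\perp=0 .
\end{equation}
Otherwise, along a sequence $\e\to0$, there are nonzero such triples with $\sum Q_i\leq0$. By Lemma \ref{thin} we can normalize $\sum\int\bar h_i^2=1$, and then $\sum\int\bar h_i'^2+\frac12\sum D(\psi_i)\leq1$. A subsequence of $(\bar h_i)$ converges uniformly and weakly in $H^1$ to a nonzero triple with $q\leq0$. Since $\Lambda_i\to\infty$, the second estimate of Lemma \ref{thin} shows that the limit satisfies the hypotheses of Lemma \ref{circles}. Its components are therefore linear. The first one vanishes by \eqref{gauge}. The second vanishes by \eqref{gauge} and the matching at $n_{12}$. The third vanishes by the matching at $n_{13}$ and $n_{23}$. This contradiction proves the claim, and we fix $\e$.

\emph{Step 3: proof of i).} By Step 2 no nonzero element of $\Z$ satisfies the three conditions \eqref{gauge}. So they can be imposed on any $\psi$ by subtracting an element of $\Z$, which does not change $Q$, $\ell$ or the $T_{ij}$. Let $\psi$ satisfy \eqref{gauge}, $\ell(\psi)=0$ and all $T_{ij}\psi=0$. The mean of $h_4$ on $x_{i4}$ equals that of $h_i$. Steps 1 and 2 and Lemma \ref{coerc} thus give
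\[
\sum_{i=1}^3Q_i(\psi_i)\geq c\|\psi'\|_{H^1}^2,\qquad Q_4(\psi_4)\geq c\|\psi_4\|^2_{H^1}-C\|\psi'\|^2_{H^1}.
\]
Taking first $\omega$ and then $\beta$ small, we obtain i).

\emph{Step 4: proof of ii).} The kernel of $\widetilde Q$ contains $\ker Q_1$, so $Q$ is well defined on $\X/\mathcal K$. For $\beta=0$ it is represented there by an invertible operator, hence also for small $\beta$. So it suffices to find $\sigma_{ij}>0$ with $\sum\sigma_{ij}T_{ij}=0$ on $\mathcal K$. By \eqref{posdep} the derivative of $|\sum c_ie_i|^2$ vanishes for all velocities $\dot e_i$, that is,
\[
\sum_{i<j}c_ic_j\sin d_{ij}\;\dot d_{ij}=0 .
\]
By \eqref{Tker} we can take $\sigma_{i4}=c_ic_4\sin d_{i4}$, and $\sigma_{ij}=\frac12c_ic_j\sin d_{ij}$ for $i,j\leq3$.
\end{proof}

\subsection{The unperturbed functional}
Let $\mathcal I=\prod[0,P_i]$, $\omega_1=\omega_2=\omega_3=1$ and $\omega_4=\omega$. Let $B=\{\theta_4>r_4^-\}$ be the disc with center $o$ and radius $\e$. Outside $B$ the ring $v_4$ is constant. There we let the fourth component carry a small copy of $v_1$, by setting
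\[
w^0=\big(v_1,v_2,v_3,\,v_4-\beta\chi(v_1)\big),\qquad\iota\psi=\big(\psi_1,\psi_2,\psi_3,\,\psi_4-\beta\chi'(v_1)\psi_1\big).
\]
Let $\mathcal N(w)=w_4-P_4+\beta\chi(w_1)$. Then $\mathcal N(w^0)=0$ outside $B$, while $\chi(v_1)=0$ near $\overline B$.

In $A_1$ we have $\Delta(\chi(v_1))=\Xi(v_1)$, where $\Xi=\chi'W_1'+\chi''g_1^2$. This function is in $C^1([0,P_1])$, because $d(g_1^2)/dv_1=-2\de_\theta g_1$. Put $M=-2W_4'(P_4)>0$, and choose $Y\in C^2([0,P_1])$ with
\[
Y'=\beta\chi'\,\big[\beta\Xi+W_4'(P_4-\beta\chi)\big].
\]
For $w\in\mathcal I$ and $x\in S$ define
\begin{align*}
\mathcal H(w)&=\sum\omega_iW_i(w_i)+\omega Y(w_1)+\omega M\mathcal N(w)^+,\\
\mathcal L_x(w)&=\sum\omega_iW_i(w_i)+\omega Y(w_1)+\omega\varpi(x)\mathcal N(w),
\end{align*}
where $\varpi=\Delta w^0_4-W_4'(w^0_4)$ outside $B$ and $\varpi=0$ in $B$. Let $F_i=S\setminus A_i$ for $i\leq3$ and $F_4=B\setminus A_4$. Finally put
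\begin{align*}
\mathcal P(x,w)&=\sum\mathbf 1_{F_i}(x)\,|w_i-w_i^0(x)|+\mathbf 1_{S\setminus B}(x)\,|\mathcal N(w)|,\\
\E_0(w)&=\int_S\Big[\sum\frac{\omega_i}2|\na w_i|^2+\mathcal H(w)\Big],\\
\widehat Q(\zeta)&=\int_S\Big[\sum\omega_i|\na\zeta_i|^2+D^2\mathcal L_x(w^0)[\zeta,\zeta]\Big].
\end{align*}

\begin{lemma}\label{expansion}
For small $\beta$ we have $\widehat Q(\iota\psi)=Q(\psi)$ on $\X$, and for $w\in H^1(S,\mathcal I)$
\[
\E_0(w)=\E_0(w^0)+\frac12\widehat Q(w-w^0)+\int_S\big[R_1(x,w)+R_2(x,w)\big].
\]
Here $c\mathcal P\leq R_1\leq C\mathcal P$ with $c>0$, and $R_2/|w-w^0|^2$ is bounded and tends to zero with $|w-w^0|$, uniformly in $x$.
\end{lemma}

\begin{proof}
For small $\beta$ we have $M/4\leq\varpi\leq3M/4$ outside $B$, so there $\mathcal H-\mathcal L_x$ is comparable to $|\mathcal N|$. In $B$ this difference vanishes for $w$ near $w^0(x)$, and we include it in $R_2$.

In $A_1$ we have $Y'(v_1)=-\beta\chi'(v_1)\varpi$. It follows that $\de_i\mathcal L_x(w^0)-\omega_i\Delta w_i^0$ vanishes a.e.\ outside $F_i$. On $F_i$ it equals $\omega_iW_i'(w_i^0)+O(\beta)$ a.e., and $w_i^0\in\{0,P_i\}$. By \eqref{W}, its product with $w_i-w_i^0$ is then comparable to $|w_i-w_i^0|$. The expansion follows by integrating by parts and applying Taylor's formula to $\mathcal L_x$.

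The functions $\psi_4$ and $\chi'(v_1)\psi_1$ have disjoint supports. In $A_1$ we have $\beta^2\chi'^2W_4''+Y''+\beta\varpi\chi''=\beta^2\chi'\Xi'$. Hence
\[
\widehat Q(\iota\psi)=\sum\omega_iQ_i(\psi_i)+\omega\beta^2\int_S\big[|\na(\chi'\psi_1)|^2+\chi'\Xi'\psi_1^2\big].
\]
By \eqref{comm}, the function $\tilde g=\chi'(v_1)g_1$ satisfies $\tilde g_{ss}-\tilde g=\Xi'(v_1)g_1\sin^2\theta_1$. So the last integral is $\widetilde Q(\psi_1)$.
\end{proof}

We now fix $\beta$. There are $K,\eta,c_0>0$ such that
\begin{equation}\label{Phi}
\Phi(\xi):=\frac12Q(\xi)+K\ell(\xi)^2+\sum\sigma_{ij}|T_{ij}\xi|\geq c_0
\end{equation}
whenever $\xi\in\X$, $\iota\xi\perp\iota\Z$ in $L^2$, and $\|\iota\xi\|_{L^2}=\eta$. Indeed, Proposition \ref{linear} and Lemma \ref{coerc} give $K$ and $c>0$, independent of $\eta$, with $\frac12Q+K\ell^2+K\sum T_{ij}^2\geq c\eta^2$ at such $\xi$. If $\Phi(\xi)<c\eta^2$, then $\|\xi\|_{H^1}\leq C\eta$. For small $\eta$ this implies $K|T_{ij}\xi|\leq\sigma_{ij}$ and hence $\Phi(\xi)\geq c\eta^2$, a contradiction.

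By density we can choose $\tilde\psi=(g_i\tilde h_i)_i\in\prod C_c^\infty(A_i)$, on which $\ell$ and the $T_{ij}$ take the same values as on $\psi^*$, such that
\begin{equation}\label{tilde}
\|\iota(\tilde\psi-\psi^*)\|_{L^2}<\eta,\qquad Q(\tilde\psi)<Q(\psi^*)+c_0 .
\end{equation}

\subsection{The coupled functional}
For each contact, small $\tau>0$ and $r\in J_{ij}$ put
\[
k_{ij}(r)=(\tilde h_i-\tilde h_j)(x_{ij}(r)),\qquad\Theta_{ij}(r)=r+d_{ij}+\tau k_{ij}(r)+\tau^{5/4}.
\]
The mean of $k_{ij}$ is $T_{ij}\psi^*$. For $t\in\R$ and $w\in\mathcal I$ define
\begin{gather*}
\phi_{ij}(t)=\big|\{r\in J_{ij}:t>p_i(r)\}\big|,\qquad\phi^*_{ij}(t)=\big|\{r\in J_{ij}:t>p_j(\Theta_{ij}(r))\}\big|,\\
\Pi_{ij}(w)=\big(\phi_{ij}(w_i)-\phi_{ij}^*(w_j)\big)^+ .
\end{gather*}
The functions $\phi_{ij}$ and $\phi^*_{ij}$ are nondecreasing and Lipschitz, uniformly in $\tau$.

The first component will act on the second and third only through its copy in the fourth. Let $\Upsilon$ be a nondecreasing Lipschitz function with $\Upsilon(P_4-\beta\chi(t))=\min\{t,p_1(1)\}$ for $t\in[0,P_1]$. For $j=2,3$ put
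\begin{align*}
\widehat\Pi_{1j}(w)&=\big(\phi_{1j}(\Upsilon(w_4))-\phi_{1j}^*(w_j)\big)^+,\\
\widehat\Pi_{j1}(w)&=\big(\phi_{j1}(w_j)-\phi_{j1}^*(\Upsilon(w_4))\big)^++\phi_{j1}^*(\Upsilon(w_4))-\phi_{j1}^*(w_1).
\end{align*}
For the other five contacts put $\widehat\Pi_{ij}=\Pi_{ij}$.

Since $\phi_{1j}$ and $\phi^*_{j1}$ are constant on $[p_1(1),\infty)$ for $j=2,3$, we have $|\widehat\Pi_{ij}-\Pi_{ij}|\leq C|\mathcal N|$. Moreover, for the four modified contacts both $\widehat\Pi_{ij}$ and $\Pi_{ij}$ vanish when $w_k\geq p_k(1)$ for $k=1,2,3$. This is the case when $x\in B$ and $w$ is near $w^0(x)$. Therefore, uniformly in $\tau$,
\begin{equation}\label{hat}
|\widehat\Pi_{ij}(w)-\Pi_{ij}(w)|\leq C\mathcal P(x,w)+C|w-w^0(x)|^3 .
\end{equation}
Fix $\kappa>0$ with $9\kappa C\leq c/2$, where $c$ is the constant of Lemma \ref{expansion}. For $i\leq3$ choose $G_i\in C^1([0,P_i])$ with $G_i'(v_i)=g_i/\sin^2\theta_i$, so that $\sum\int_SG_i'(v_i)\psi_i=\ell(\psi)$. Define
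\begin{align*}
\E_\tau(w)&=\E_0(w)+\kappa\sum\int_S\widehat\Pi_{ij}(w)+K\Big(\sum_{i=1}^3\int_S\big[G_i(w_i)-G_i(v_i)\big]-\tau\ell(\psi^*)\Big)^2,\\
\dd_\tau(w)&=\frac1{\eta\tau}\min_{R\in SO(3)}\|w\circ R-w^0-\tau\iota\psi^*\|_{L^2}.
\end{align*}
Both are invariant under rotations. Our comparison function $w^\tau$ is
\[
w_i^\tau=v_i+\tau\tilde\psi_i\quad(i\leq3),\qquad w_4^\tau=v_4+\tau\tilde\psi_4-\beta\chi(w_1^\tau).
\]
It takes values in $\mathcal I$ for small $\tau$.

\begin{proposition}\label{nonlinear}
For small $\tau$ we have $\dd_\tau(w^\tau)<1$ and
\begin{equation}\label{gap}
\E_\tau(w^\tau)<\E_0(w^0)+\frac{\tau^2}2\big(Q(\psi^*)+c_0\big)\leq\inf\{\E_\tau(w):\dd_\tau(w)=1\}.
\end{equation}
Moreover every $w$ with $\dd_\tau(w)\leq1$ is asymmetric.
\end{proposition}

\begin{proof}
\emph{Step 1: the upper bound.} We can write $v_i+\tau\tilde\psi_i=p_i(\rho_i)$, where $\rho_i=\theta_i-\tau\tilde h_i+O(\tau^2)$ uniformly on $S$. We claim that, for $r\in J_{ij}$,
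\begin{equation}\label{incl}
\rho_i(x)<r\quad\Longrightarrow\quad\rho_j(x)<\Theta_{ij}(r).
\end{equation}
If this fails at $x$, then $\theta_i\leq r+C\tau$ and $\theta_j\geq r+d_{ij}-C\tau$. Since $\theta_j\leq\theta_i+d_{ij}$, both are equalities up to $O(\tau)$. By \eqref{cos}, $x$ lies within $C\sqrt\tau$ of $x_{ij}(r)$. Then
\[
\Theta_{ij}(r)-r<\rho_j-\rho_i\leq d_{ij}+\tau k_{ij}(r)+C\tau^{3/2},
\]
which is false for small $\tau$.

When $j=4$, the inequality $\rho_i<r$ also implies $\chi(w_1^\tau)=0$. So \eqref{incl} gives $\Pi_{ij}(w^\tau)=0$ for all contacts. In addition $\mathcal P(x,w^\tau)=0$, and $(w^\tau-w^0)/\tau\to\iota\tilde\psi$ uniformly and in $H^1$. Lemma \ref{expansion} and \eqref{hat} yield
\[
\E_\tau(w^\tau)=\E_0(w^0)+\frac{\tau^2}2Q(\tilde\psi)+o(\tau^2).
\]
By \eqref{tilde} we get $\dd_\tau(w^\tau)<1$ and the first inequality in \eqref{gap}.

\emph{Step 2: the lower bound.} Suppose that the second inequality in \eqref{gap} is violated by functions $w=w^0+\tau\zeta^\tau$ with $\dd_\tau(w)=1$, along a sequence $\tau\to0$. After a rotation, the minimum defining $\dd_\tau(w)$ is attained at $R=I$. Then $\zeta^\tau-\iota\psi^*$ has norm $\eta$ in $L^2$ and is orthogonal to $X(w^0+\tau\iota\psi^*)$ for all infinitesimal rotations $X$. By Lemma \ref{expansion}, \eqref{hat} and the choice of $\kappa$, the $\zeta^\tau$ are bounded in $H^1$ and
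\begin{equation}\label{small}
\int_S\mathcal P(x,w)+\sum\int_S\Pi_{ij}(w)\leq C\tau^2 .
\end{equation}
Along a subsequence $\zeta^\tau\to\zeta$, weakly in $H^1$ and strongly in $L^2$. Dividing \eqref{small} by $\tau$, we find that $\zeta_i=0$ on $F_i$ and $\zeta_4=-\beta\chi'(v_1)\zeta_1$ outside $B$. Thus $\zeta=\iota\psi$ for some $\psi=(g_ih_i)_i\in\X$. The vector $\xi=\psi-\psi^*$ satisfies $\|\iota\xi\|_{L^2}=\eta$ and $\iota\xi\perp\iota\Z$. By lower semicontinuity,
\begin{equation}\label{lsc}
\frac12Q(\psi)+K\ell(\xi)^2\leq\frac12\big(Q(\psi^*)+c_0\big).
\end{equation}

We next show that $T_{ij}\xi\leq0$, using the coordinates of \eqref{cos}. By \eqref{small} there is an angle $\ph_\tau\in(0,\tau^{2/3})$ such that
\[
\int_{J_{ij}}\Pi_{ij}(w(r,\ph_\tau))\,dr\leq C\tau^{4/3}.
\]
On this meridian $\theta_i=r$ and $\theta_j=r+d_{ij}+O(\tau^{4/3})$. Rotating $\zeta^\tau$ about $e_i$ by $\ph_\tau$ does not change its weak limit, and the trace on an arc is compact. So, along a subsequence, $\zeta^\tau(r,\ph_\tau)\to\zeta(x_{ij}(r))$ for a.e.\ $r$. Note that $w_4^0=v_4$ and $\zeta_4=\psi_4$ near the arcs $x_{i4}$. For a.e.\ $r$ we therefore have, at the point $(r,\ph_\tau)$,
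\[
w_i=p_i\big(r-\tau h_i+o(\tau)\big),\qquad w_j=p_j\Big(\Theta_{ij}\big(r-\tau h_j-\tau k_{ij}(r)+o(\tau)\big)\Big),
\]
with $h_i$ and $h_j$ evaluated at $x_{ij}(r)$. Hence $\Pi_{ij}(w)/\tau\to(h_i-h_j-k_{ij})^+$ a.e. By Fatou's lemma $h_i-h_j\leq k_{ij}$ a.e.\ on the arc, and averaging gives $T_{ij}\xi\leq0$.

By Proposition \ref{linear} ii), the left side of \eqref{lsc} now equals $\frac12Q(\psi^*)+\Phi(\xi)$. So $\Phi(\xi)\leq c_0/2$, which contradicts \eqref{Phi}.

\emph{Step 3: asymmetry.} An orthogonal map preserving $w^0$ fixes $e_1,e_2,e_3$, so it is the identity. By compactness, $\|w^0\circ R-w^0\|_{L^2}\geq c>0$ for all $R\in O(3)$ with $\|R-I\|\geq1$. Let $\dd_\tau(w)\leq1$. After a rotation, $\|w-w^0\|_{L^2}\leq C\tau$. If $w\circ R=w$, then $\|w^0\circ R^k-w^0\|_{L^2}\leq2C\tau$ for all $k$. Every $R\neq I$ has a power with $\|R^k-I\|\geq1$, so $R=I$ if $\tau$ is small.
\end{proof}

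\begin{proof}[\bf Proof of Theorem \ref{main} and Theorem \ref{locmin}]
Fix $\tau$ as in Proposition \ref{nonlinear}, and order the unknowns as $w_1,w_4,w_2,w_3$. Apart from functions of one variable, the potential in $\E_\tau$ consists of submodular functions of two variables, distributed as follows:
\[
\begin{array}{c|c|c|c}
(w_1,w_4)&(w_4,w_2)&(w_2,w_3)&(w_4,w_3)\\\hline
\rule{0pt}{13pt}\mathcal N^+,\ \Pi_{14}&\widehat\Pi_{12},\ \widehat\Pi_{21},\ \Pi_{24}&\Pi_{23},\ \Pi_{32}&\widehat\Pi_{13},\ \widehat\Pi_{31},\ \Pi_{34}
\end{array}
\]
The constants in the last term of $\E_\tau$ can be absorbed in the $G_i$. So only the last column prevents $\E_\tau$ from being a chain functional. We relay these three terms through the regions where $w_2^\tau$ is constant.

Let $t_-=p_3(\frac\pi2-\frac52\lambda)$ and $t_+=p_3(\e(1+\frac52\delta))$. The terms $\widehat\Pi_{13}$ and $\widehat\Pi_{31}$ depend on $w_3$ only through $\min\{w_3,t_-\}$, and $\Pi_{34}$ only through $\max\{w_3,t_+\}$. If $w_3^\tau<t_-$, then by \eqref{d23}
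\[
\theta_2\geq\tfrac\pi2-\tfrac52\lambda-\e(1+\delta)-C\tau>r_2^+ .
\]
If $w_3^\tau>t_+$, then $\theta_2\leq\e(2+\frac72\delta)+C\tau<r_2^-$. Thus, $\tau$ being small,
\begin{equation}\label{flat}
w_3^\tau<t_-\ \Longrightarrow\ w_2^\tau=0,\qquad\qquad w_3^\tau>t_+\ \Longrightarrow\ w_2^\tau=P_2 .
\end{equation}

For small $\vartheta>0$ we replace $w_2$ by an unknown $z$ with values in $[-1,P_2+1]$ and Dirichlet energy $\frac12\int|\na z|^2$. In all the other terms, and in $\dd_\tau$, the symbol $w_2$ now stands for the projection of $z$ onto $[0,P_2]$. Define the nondecreasing functions
\[
y_-(z)=t_-+\vartheta^{-1}\min\{z,0\},\qquad y_+(z)=t_++\vartheta^{-1}(z-P_2)^+ .
\]
Replace $w_3$ by $y_-(z)$ in $\widehat\Pi_{13}$ and $\widehat\Pi_{31}$, and by $y_+(z)$ in $\Pi_{34}$. Then add to the potential the submodular term
\[
C_1\,\big|y_-(z)-\min\{w_3,t_-\}\big|+C_1\,\big|y_+(z)-\max\{w_3,t_+\}\big| .
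\]
The result is a chain functional $\E$ in the unknowns $(w_1,w_4,z,w_3)$. The three modified terms are Lipschitz in $w_3$, so $\E\geq\E_\tau$ if $C_1$ is large. In the comparison function we take
\[
z=w_2^\tau+\vartheta\min\{w_3^\tau-t_-,0\}+\vartheta\,(w_3^\tau-t_+)^+ .
\]
By \eqref{flat} the projection of $z$ is $w_2^\tau$, and $y_-(z)=\min\{w_3^\tau,t_-\}$, $y_+(z)=\max\{w_3^\tau,t_+\}$. So the value of $\E$ at this function is $\E_\tau(w^\tau)+O(\vartheta^2)$. By Proposition \ref{nonlinear}, $\E$ has an asymmetric well for small $\vartheta$, and Proposition \ref{suff} applies.
\end{proof}

\section{\textbf{Other results}}\label{se:5}

\begin{proof}[Proof of Theorem \ref{systems}]
Take $f$ and $u$ from Theorem \ref{main}, choose $K>\sup|f_u|$, and put
\[
f_i(r,U)=f(r,u_i)+K\sum_{j=1}^m(u_j-u_i).
\]
This system is of gradient type, and $U=(u,\dots,u)$ is a solution. Write $\psi_i=\bar\psi+\xi_i$ with $\sum\xi_i=0$. Then
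\[
Q_U(\psi)=m\,Q_u(\bar\psi)+\sum_{i=1}^m\Big(Q_u(\xi_i)+Km\int_\Omega\xi_i^2\,dx\Big).
\]
The last sum is nonnegative, so $\mu(U)=\mu(u)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
For a unit vector $e$ write $x=te+z$ with $z\in e^\perp$, and put $\hat z=z/|z|$. Let
\[
\phi^e=|z|\big(\na_zu-(\hat z\cdot\na_zu)\hat z\big).
\]
This is a Lipschitz map into $e^\perp$ which vanishes on $\de\Omega$. The components of $\hat z\wedge\phi^e=z\wedge\na_zu$ are derivatives of $u$ along rotations, so $Q_u$ vanishes on each of them. Using $\hat z\cdot\phi^e=0$ one finds
\[
|\hat z\wedge\phi^e|=|\phi^e|,\qquad|\na(\hat z\wedge\phi^e)|^2=|\na\phi^e|^2+(N-4)\frac{|\phi^e|^2}{|z|^2}.
\]
Hence the components of $\phi^e$ satisfy
\begin{equation}\label{trace}
\sum_aQ_u(\phi^e_a)=-(N-4)\int_\Omega\frac{|\phi^e|^2}{|z|^2}\,dx .
\end{equation}

Let $\Phi_1$ be the first eigenfunction of the linearized operator. The map $e\mapsto\int_\Omega\Phi_1\phi^e$ is a continuous even tangent vector field on $S^{N-1}$. If it had no zero, its normalization would be homotopic to the identity, whereas even maps have even degree. Choose $e$ where it vanishes. Since $\mu(u)=1$, each $Q_u(\phi_a^e)$ is then nonnegative.

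If $N\geq5$, \eqref{trace} gives $\phi^e=0$. If $N=4$, it shows that each $\phi_a^e$ solves the linearized equation. Then $z\cdot\Delta\phi^e=0$, and applying $\Delta$ to $z\cdot\phi^e=0$ gives $\operatorname{div}_z\phi^e=0$. This says that $u$ is harmonic, hence constant, on each sphere on which $t$ and $|z|$ are fixed. In both cases $u=u(|x|,\theta)$, where $\theta$ is the angle with $e$.

Finally, $t\,\de_{z_1}u-z_1\de_tu=u_\theta\hat z_1$ is either zero or a second eigenfunction of the linearized operator. If $u_\theta$ changed sign, this function would have at least four nodal domains, contradicting Courant's theorem. So $u$ is foliated Schwarz symmetric with respect to $e$ or $-e$.
\end{proof}

\end{document}
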